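\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ta}{\tilde a}

\begin{document}
\title{Stable vacua of the brane world with a non-minimally coupled bulk scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second Randall-Sundrum model with a bulk scalar, a coupling $-\frac12\xi R\phi^2$ and a potential $\lambda\phi^4$ is unstable for $\xi<0$ and for $\xi>3/16$. Farakos and Pasipoularides asked whether it has another static solution which is stable. We prove that at the Randall-Sundrum tension every other regular vacuum has an anti-de Sitter brane. We construct such a vacuum, stable against coupled perturbations of the metric and the scalar, for all $\xi<0$, $\lambda>0$, and for $\xi>3/16$, $\lambda>6k^2\xi^2$. For $\xi>1/5$ this bound on $\lambda$ is also necessary.
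\end{abstract}

\section{Introduction}

Extra dimensions need not be small if matter lives on a brane and the geometry keeps gravity close to it. The second Randall-Sundrum model (RS2-model) \cite{RS} achieves this with one flat brane of tension $\sigma=6k$ in a bulk with cosmological constant $\Lambda=-6k^2$ (we set $8\pi G_5=1$). With a slightly smaller tension the brane becomes $AdS_4$, and four-dimensional gravity is carried by a very light graviton \cite{KR}. Gauge fields need a separate mechanism, such as that of Dvali and Shifman \cite{DS}, which uses a scalar condensate that is present near the brane and absent far from it.

Farakos and Pasipoularides proposed to generate this condensate through the interaction $-\frac12\xi R\phi^2$ \cite{FP}. The RS2-vacuum then has a tachyon for $\xi<0$ and for $\xi>\xi_c=3/16$, and they asked whether the model with potential $\lambda\phi^4$ has another, stable, static solution \cite{KF,Talk}. Integrating the equations for a flat brane numerically, they found three classes of solutions. The two classes in the unstable ranges of $\xi$ were themselves found to be unstable, and for $\xi<0$ a naked singularity appeared in place of the expected condensate. The third class ($0<\xi<\xi_c$) and the solutions with $\xi=\xi_c$ were reported to be stable. Stability was tested with the metric held fixed.

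In this paper we answer their question analytically, allowing any constant curvature on the brane and including the metric perturbations. At the same tension $\sigma=6k$, \emph{a regular and stable vacuum exists for all $\xi<0$, $\lambda>0$, and for $\xi>\xi_c$, $\lambda>6k^2\xi^2$, while none exists for $\xi>1/5$, $\lambda\le6k^2\xi^2$.} The brane is necessarily $AdS_4$, so the flat ansatz could not reveal it. For $\xi<0$ the scalar has the profile anticipated in \cite{FP}. We also show that in the solutions previously reported as stable the gravitational coupling fails to be positive. No expansion in $\xi$, $\lambda$ or the back-reaction is used. The full statement is in section \ref{s:res}.

Other work on this coupling has changed the potential or the setting. Exact flat branes for specially chosen potentials were obtained in \cite{BDT}, Newton's law on them was studied in \cite{FKP}, and a Gauss-Bonnet term was added in \cite{GB}. For flat thick branes and their stability with metric perturbations see \cite{AV,Liu}.

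Several of our tools come from the minimally coupled theory. The phase space of warped solutions was described in \cite{FFK}, and flows with $AdS$ slices, with and without branes, in \cite{GS,GKN}. We take the linearized equations from \cite{KKS,FK}; related stability criteria for flat branes are in \cite{LS}. Our integral identities are in the spirit of the sum rules of \cite{GKL}, and reading stability from the slope of a curve of equilibria is the classical turning point idea \cite{Sor}. The main new step is an ordering of the $AdS_4$-sliced solutions, which gives existence and makes the slope a sufficient condition for stability.

\section{Static vacua with a non-minimally coupled scalar field}

\subsection{The action and the field equations}

The action of \cite{KF,Talk} is
\begin{equation}
S=\int d^5x\sqrt{|g|}\left(\tfrac12 fR-\tfrac12(\nabla\phi)^2-U\right)-\sigma\int d^4x\sqrt{|g^{(brane)}|},
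\end{equation}
with $f=1-\xi\phi^2$ (called $2F$ there) and $U=\Lambda+\lambda\phi^4$. We take $\lambda>0$, $\sigma>0$ and set $k=1$. Thus $\Lambda=-6$, and the fine tuning is $\sigma=6$.

We impose $Z_2$ symmetry about the brane at $z=0$ and consider
\begin{equation}
ds^2=a^2(z)\,\hat g_{\mu\nu}dx^\mu dx^\nu+dz^2,\qquad \phi=\phi(z),
\end{equation}
where $\hat g$ is maximally symmetric, $\hat R_{\mu\nu}=3\kappa\hat g_{\mu\nu}$ and $\kappa=0,\pm1$. A dot denotes the derivative with respect to $r=-|z|$, which increases \emph{toward} the brane. With $H=\dot a/a$ and $K=\kappa/a^2$ the bulk equations are
\begin{gather*}
6f(H^2-K)=\tfrac12\dot\phi^2-U-4H\dot f,\qquad 3f(\dot H+K)=-\dot\phi^2-\ddot f+H\dot f,\\
\ddot\phi+4H\dot\phi=4\lambda\phi^3+\xi(12K-8\dot H-20H^2)\phi .
\end{gather*}
We introduce
\begin{gather*}
b=\tfrac{16}{3}\xi(\xi-\xi_c),\qquad D=1+b\phi^2=f+\tfrac{16}{3}\xi^2\phi^2,\\
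p=\dot\phi+8\xi H\phi,\qquad P=6fH+2\dot f=6DH-4\xi\phi p .
\end{gather*}
The three equations become
\begin{align}
\tfrac12p^2&=6DH^2+U-6fK,\label{con}\\
\dot P&=-2p\dot\phi-6fK,\label{Pd}\\
\dot p&=4\lambda\phi^3+12(\xi K-bH^2)\phi-(4-8\xi)Hp.\label{pd}
\end{align}
Where $\phi\ne0$, the ratio $u=p/\phi$ therefore obeys
\begin{equation}\label{ud}
\dot u=4\lambda\phi^2+12\xi K-\left[u^2+(4-16\xi)Hu+12bH^2\right].
\end{equation}
The junction conditions, Eqs. (20) and (21) of \cite{KF}, are not affected by $\kappa$. They read $P=\sigma$ and $p=0$. By Eq. (\ref{con}), on the brane
\begin{equation}\label{br}
6fK=\frac{\sigma^2}{6D}-6+\lambda\phi_0^4,\qquad \phi_0=\phi(0).
\end{equation}

\subsection{The Einstein frame and the regular vacua}\label{s:def}

The kinetic term of the graviton is proportional to $f$, so we require $f>0$, as in \cite{FKP,AV}. In the metric $f^{2/3}g_{MN}=\ta^2\hat g+dy^2$ the theory has a minimally coupled canonical scalar $\chi$, a potential $\cV$ and a brane potential $\sigma t$, where
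\begin{equation}
d\chi=\pm\frac{\sqrt D}{f}\,d\phi,\qquad \cV=f^{-5/3}U,\qquad t=f^{-4/3}.
\end{equation}
Here $\ta=f^{1/3}a$ and $dy=f^{1/3}dr$. A prime denotes $d/dy$, and a subscript $\chi$ denotes $d/d\chi$. For $\cH=\ta'/\ta$ and $\cK=\kappa/\ta^2$ we have the autonomous system
\begin{equation}\label{sys}
\chi'=v,\qquad v'=\cV_\chi-4\cH v,\qquad \cH'=-\frac{v^2}{3}-\cK,\qquad \cK=\cH^2-\frac{v^2}{12}+\frac{\cV}{6},
\end{equation}
which implies $\cK'=-2\cH\cK$. Note that $P=6\cH/t$. The junction conditions are
\begin{equation}\label{jun}
6\cH=\sigma t,\qquad v=3\tau\cH,\qquad \tau\equiv-t_\chi/t .
\end{equation}

The derivative of the potential is
\begin{equation}\label{dV}
\frac{d\cV}{d\phi}=f^{-8/3}\phi\left(4\lambda\phi^2-\tfrac23\xi\lambda\phi^4-20\xi\right).
\end{equation}
For $\xi\le0$ the only critical point is $\phi=0$. For $\xi>0$ a nonzero critical point obeys $\lambda\,\xi\phi^2(6-\xi\phi^2)=30\xi^2$. This has a root with $f>0$ exactly when $\lambda>6\xi^2$. There is then one pair of nondegenerate minima $\pm\phi_*$, with
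\begin{equation}\label{star}
\xi\phi_*^2=3-\sqrt{9-30\xi^2/\lambda}.
\end{equation}
At all these critical points $\cV<0$.

We call a solution a \emph{regular vacuum} if $f$ has a positive lower bound and the bulk ends in one of two ways:
\begin{enumerate}
\item on a smooth horizon at finite distance, with $\kappa=1$ and $(a,\dot a,\phi,\dot\phi)\to(0,1,\phi_\infty,0)$;
\item at infinite distance, with $(\phi,\dot\phi,H)$ tending to a finite limit $(\phi_\infty,0,H_\infty)$.
\end{enumerate}
In the second case the limit is a fixed point of Eqs. (\ref{sys}). Hence $\phi_\infty$ is a critical point of $\cV$, $\cK\to0$, and the bulk is asymptotically $AdS_5$. For $\kappa=-1$ this requires $a\to\infty$. For $\kappa\ge0$ we have $\cH'\le0$, so $\cH\ge\cH(0)>0$ throughout the bulk and $a\to0$ at its end. If $\phi_0=0$, the junction conditions give $\dot\phi(0)=0$, and then $\phi\equiv0$.

We call a regular vacuum \emph{stable} if the scalar obeys the Breitenlohner-Freedman bound $\cV_{\chi\chi}\ge-4\cH^2$ in the asymptotic $AdS_5$ region \cite{BF}, and no normalizable $Z_2$-even mode of the coupled linearized equations is tachyonic. On $AdS_4$ of unit radius a scalar mode is tachyonic if $m^2<-9/4$. Our vacua will satisfy the stronger condition $m^2\ge0$.

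\subsection{Flat and de Sitter branes in the case of the fine tuning}\label{s:nogo}

Eq. (\ref{pd}) gives
\begin{equation}\label{vir}
\frac{1}{a^4}\frac{d}{dr}(a^4\phi p)=p^2+4\lambda\phi^4+12(\xi K-bH^2)\phi^2 .
\end{equation}
By Eq. (\ref{con}) the right-hand side equals $12(H^2-1)+6\lambda\phi^4-12K(1-2\xi\phi^2)$. Similarly, Eqs. (\ref{con}) and (\ref{Pd}) give $a^{-4}\frac{d}{dr}(a^4P)=-4U+18fK$. For the combinations
\[
Q_1=P-6+\phi p,\qquad Q_2=P-6+\tfrac34\phi p=6(H-1)+4(\xi_c-\xi)\phi\dot\phi
\]
we obtain
\begin{align}
\frac{1}{a^4}\frac{d}{dr}(a^4Q_1)&=12(H-1)^2+2\lambda\phi^4+6K(1+\xi\phi^2),\label{Q1}\\
\frac{1}{a^4}\frac{d}{dr}(a^4Q_2)&=3(1-H)(5-3H)+\tfrac12\lambda\phi^4+9K.\label{Q2}
\end{align}

Consider a regular vacuum with $\kappa\ge0$ and $\phi_0\ne0$. On the brane $Q_1=Q_2=\sigma-6$. At the other end $a^4Q_1$, $a^4Q_2$ and $a^4\phi p$ tend to zero. For $\xi\ge0$, integration of Eq. (\ref{Q1}) gives $\sigma>6$.

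For $\xi<0$ take $\chi$ odd and increasing in $\phi$. By Eq. (\ref{dV}), $(\ta^4\chi v)'=\ta^4(v^2+\chi\cV_\chi)\ge0$. Since $\ta^4\chi v$ vanishes at the far end, $\phi\dot\phi\ge0$. Wherever $Q_2\le0$ we thus have $H\le1$, and the right-hand side of Eq. (\ref{Q2}) is at least $\frac12\lambda\phi^4$. If $\sigma\le6$, then $a^4Q_2$ becomes negative as we leave the brane and can never increase again. This contradicts $a^4Q_2\to0$. We conclude:

\medskip\noindent
\textbf{(A)} \emph{For every $\xi$, a regular vacuum with $\phi\not\equiv0$ and a flat or de Sitter brane has $\sigma>6$.}
\medskip

Now let $0\le\xi\le\xi_c$ and $\sigma=6$. Then $b\le0$ and $0<D\le1$. If $\phi_0\ne0$, Eq. (\ref{br}) gives $K>0$, which (A) forbids. So in this range the RS2-solution is the only regular vacuum.

We can also see what goes wrong in the flat solutions of \cite{KF,Talk}.
\begin{enumerate}
\item The first class ($\xi<0$) is singular, in agreement with (A).
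\item In the second class, and in the solutions with $\xi=\xi_c$, one has $\phi\to0$ and $a\sim e^{|z|}$, so that $\cH\to-1$. If $f$ were positive everywhere we would have $\cH\ge\cH(0)\ge0$, even for $\sigma=0$. Hence $f$ has a zero.
\item In the third class $b<0$. Eq. (\ref{br}) with $K=0$, $\sigma=6$ reads $\lambda\phi_0^2D=6b$, so $f\le D<0$ on the brane. The graviton has a kinetic term of the wrong sign there.
\end{enumerate}

\subsection{Spectrum of the coupled perturbations around an $AdS_4$ brane}\label{s:spec}

Sections \ref{s:spec}--\ref{s:jun} apply to arbitrary smooth functions $\cV$ and $t>0$ such that, for some $h>0$ and some interval $I=(0,\chi_{max})$,
\begin{equation}\label{hyp}
\cV(0)=-6h^2,\quad \cV_\chi(0)=0,\quad \cV_{\chi\chi}(0)>0,\qquad \cV_\chi>0\ \mbox{ and }\ \tau>0\ \mbox{ on } I .
\end{equation}
We set $\Delta=2+\sqrt{4+\cV_{\chi\chi}(0)/h^2}>4$. Take a background with $\kappa=-1$ and $v>0$, for which $\chi\to0$, $\cH\to-h$ and $v'/v\to\Delta h$ exponentially as $y\to-\infty$. All backgrounds constructed below with $\chi\not\equiv0$ are of this kind.

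There are no propagating vector modes. A tensor mode with profile $\gamma(y)$ obeys $(\ta^4\gamma')'+m^2\ta^2\gamma=0$ \cite{KKS}, with $\gamma'=0$ on the brane. Therefore
\begin{equation}\label{ten}
m^2=\int\ta^4|\gamma'|^2dy\Big/\int\ta^2|\gamma|^2dy>0 .
\end{equation}

In the scalar sector we use the longitudinal gauge, $ds^2=(1+2\Phi)dy^2+\ta^2(1-\Phi)\hat g$, and modes with $\hat\Box=m^2$. Put $s=4-m^2$. The independent linearized Einstein equations (Eqs. (36), (37) and (41) of \cite{KKS}, in the coordinate $y$) are
\begin{equation}\label{lin}
\Phi'+2\cH\Phi=\tfrac23v\,\delta\chi,\qquad v(\delta\chi'-v\Phi)-v'\delta\chi=\frac{3s}{2\ta^2}\Phi .
\end{equation}
The junction conditions are treated as in \cite{FK}. The traceless part of the Israel condition removes the bending of the brane, and its trace follows from the first of Eqs. (\ref{lin}). What remains is $\delta\chi'-v\Phi=-\frac12\sigma t_{\chi\chi}\delta\chi$. With $Y=\ta^2\Phi$ and $w=(\ta v)^{-2}$ we have $\delta\chi=\frac32vwY'$, and the problem becomes
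\begin{gather}
(wY')'=\left(\tfrac23+sw\right)\frac{Y}{\ta^2},\label{Y}\\
BY'+\frac{sY}{\ta^2}=0\ \mbox{ on the brane},\qquad B=\frac{v'}{v}+\frac12\sigma t_{\chi\chi}.\label{Ybc}
\end{gather}

The value $s=0$ has $m^2>0$, so we may assume $s\ne0$. As $y\to-\infty$, Eq. (\ref{Y}) tends exponentially to $Y''=(2\Delta-2)hY'$. The normalizable solution is $Y_s\sim\ta^{2-2\Delta}$, with $\delta\chi\sim\ta^{-\Delta}$. Any independent solution tends to a nonzero constant and has $\delta\chi\sim\ta^{\Delta-4}$. Multiplying Eq. (\ref{Y}) by $\bar Y_s$ and integrating, we get
\begin{equation}\label{en}
\int\left(w|Y_s'|^2+\frac{2|Y_s|^2}{3\ta^2}\right)dy+s\int\frac{w|Y_s|^2}{\ta^2}dy=w\bar Y_sY_s'\Big|_{brane}.
\end{equation}
For an eigenfunction, Eq. (\ref{Ybc}) makes the right-hand side a real multiple of $s$ (zero if $B=0$). The first integral is positive, so $s$ is real.

Let $s>0$. By Eq. (\ref{Y}) we can take $Y_s>0$ and $Y_s'>0$ everywhere, so $q_s=Y_s'/Y_s$ is finite and positive. The solution $Y_s$ minimizes the left-hand side of Eq. (\ref{en}) at fixed value on the brane. Hence
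\[
\frac{wq_s}{s}\Big|_{brane}=\min_{Y|_{brane}=1}\int\left[\frac1s\left(wY'^2+\frac{2Y^2}{3\ta^2}\right)+\frac{wY^2}{\ta^2}\right]dy,
\]
which is strictly decreasing in $s$. The eigenvalue condition is $\ta^{-2}+Bq_s/s=0$. For $B\ge0$ it has no solution with $s>0$. For $B<0$ its left-hand side is strictly increasing in $s$. Since $m^2<0$ means $s>4$, we obtain:

\medskip\noindent
\textbf{(B)} \emph{At most one scalar mode has $m^2<4$. If $\ta^{-2}+\frac14Bq_4\ge0$ on the brane, all modes have $m^2\ge0$.}

\subsection{Ordering of the bulk solutions}\label{s:bulk}

The system (\ref{sys}) has the hyperbolic fixed points $O_\pm$: $(\chi,v,\cH)=(0,0,\pm h)$. The eigenvalues at $O_-$ are $2h$, $\Delta h$ and $(4-\Delta)h$, and those at $O_+$ are their opposites.

The unstable manifold of $O_+$ is a curve. On it $\cK=0$, because $\cK\propto\ta^{-2}$ and $\ta\to0$. We call its branch with $\chi>0$ the \emph{flat flow}, and denote its variables by $v_F$, $\cH_F$.

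The solutions with $\kappa=-1$ that tend to $\chi=0$ lie on the two-dimensional unstable manifold of $O_-$. This contains a piece of the axis $\chi=v=0$, so near $O_-$ it is a graph
\[
v=\chi\,\omega(\chi,\cH),\qquad \omega\ \mbox{smooth},\qquad \omega(0,-h)=\Delta h .
\]
On the graph $\partial\cK/\partial\cH$ is close to $-2h$, and $(\chi,\cK)$ are local coordinates. In the quadrant $\chi\ge0$, $\cK\le0$, the equations $\chi'=\omega\chi$ and $\cK'=-2\cH\cK$ show that every nonconstant orbit crosses the segment
\begin{equation}\label{seg}
(\chi,\cK)=(\epsilon\alpha,\,-\epsilon(1-\alpha)),\qquad 0\le\alpha\le1,
\end{equation}
exactly once, for a fixed small $\epsilon$. We label the orbits by $\alpha$. The orbit $\alpha=0$ is pure $AdS_5$, $\cH=h\tanh hy$, and runs from $O_-$ to $O_+$. The orbit $\alpha=1$ has $\cK=0$, hence $\cH<-h$.

\emph{The orbits with $\alpha>0$ and the flat flow cross all of $I$.} Since $(\ta^4v)'=\ta^4\cV_\chi$, we have $v>0$ while $\chi\in I$, and
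\begin{equation}\label{chi}
\frac{dv}{d\chi}=\frac{\cV_\chi}{v}-4\cH,\qquad \frac{d\cH}{d\chi}=-\frac v3-\frac{\cK}{v}.
\end{equation}
On a compact subinterval of $I$, $\cK\le0$ gives $|\cH|\le C(1+v)$. So $dv/d\chi$ is positive for small $v$ and at most linear for large $v$, and $v$ can neither vanish nor diverge. We thus have smooth functions $v(\chi,\alpha)$, $\cH(\chi,\alpha)$ on $I\times(0,1]$.

\emph{They tend to the flat flow as $\alpha\to0$.} For small $\alpha$ the orbit passes arbitrarily close to the saddle $O_+$. By the Hartman-Grobman theorem it leaves a fixed neighbourhood of $O_+$ arbitrarily close to the unstable manifold, and it does so with $\chi>0$. Continuous dependence in Eqs. (\ref{chi}) then gives $(v,\cH)\to(v_F,\cH_F)$ at each $\chi\in I$.

\emph{They are ordered.} Let $0<\alpha<1$. The derivatives with respect to $\alpha$ at fixed $\chi$ obey
\[
\frac{dv_\alpha}{d\chi}=-\frac{\cV_\chi}{v^2}v_\alpha-4\cH_\alpha,\qquad
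\frac{d\cH_\alpha}{d\chi}=\left(\frac{\cK}{v^2}-\frac16\right)v_\alpha-\frac{2\cH}{v}\cH_\alpha .
\]
On the segment (\ref{seg}), $\cK_\alpha=\epsilon(1-\cK'/v)>0$, so $\cH_\alpha<0$ there. In particular the vector $(v_\alpha,\cH_\alpha)$ never vanishes. For $q=-4v\cH_\alpha/v_\alpha$ the linear system gives
\begin{equation}\label{ric}
q'+q^2-2\left(\cH+\frac{v'}{v}\right)q=\frac23v^2+\frac{4}{\ta^2}.
\end{equation}
This is precisely the equation for $Y'/Y$ that follows from Eq. (\ref{Y}) with $s=4$.

To identify the solution, note that near $O_-$ we have $1/q=-(\partial_\cH\omega)/(4\omega)$, which has a finite limit as $y\to-\infty$. Written for $1/q$, Eq. (\ref{ric}) is
\[
(1/q)'=1-2(\cH+v'/v)/q-\left(\tfrac23v^2+4\ta^{-2}\right)/q^2 ,
\]
and its right-hand side must tend to zero. So $q\to(2\Delta-2)h$, which selects the normalizable solution: $q=q_4$. Since $q_4$ is finite and positive everywhere, neither $v_\alpha$ nor $\cH_\alpha$ can vanish. Thus, on all of $I$,
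\begin{equation}\label{ord}
v_\alpha>0,\qquad \cH_\alpha<0,\qquad q_4=-4v\,\cH_\alpha/v_\alpha ,
\end{equation}
and consequently $v>v_F$ and $\cH<\cH_F$.

\subsection{The junction conditions and a criterion for stability}\label{s:jun}

Define $\Sigma(\chi)=6\cH_F/t$, the value of $P$ along the flat flow. Eqs. (\ref{chi}) give
\[
\Sigma_\chi=\frac2t\,(3\tau\cH_F-v_F).
\]
Fix the value $\chi\in I$ of the field on the brane. By Eq. (\ref{ord}), $v-3\tau\cH$ has a positive $\alpha$-derivative. It is positive at $\alpha=1$ and tends to $-\frac12t\Sigma_\chi$ as $\alpha\to0$. The second of Eqs. (\ref{jun}) therefore has a solution $\alpha(\chi)$ if and only if $\Sigma_\chi>0$, and this solution is unique and smooth in $\chi$. The first of Eqs. (\ref{jun}) then fixes the tension to be $\hat\sigma(\chi)=6\cH/t=2v/(\tau t)$. From $v>v_F$ and $\cH<\cH_F$ we get
\begin{equation}\label{sand}
0<\Sigma-\frac{\Sigma_\chi}{\tau}<\hat\sigma<\Sigma .
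\end{equation}

Differentiating $2v=-\hat\sigma t_\chi$ and $6\cH=\hat\sigma t$ along this family, and using Eqs. (\ref{chi}), we find
\[
B+v_\alpha\alpha_\chi=v\,\frac{\hat\sigma_\chi}{\hat\sigma},\qquad
\frac{1}{\ta^2v}+\cH_\alpha\alpha_\chi=\cH\,\frac{\hat\sigma_\chi}{\hat\sigma}.
\]
We add $q_4/4$ times the first equation to $v$ times the second. By Eq. (\ref{ord}) the terms with $\alpha_\chi$ cancel, and
\begin{equation}\label{turn}
\frac1{\ta^2}+\frac{Bq_4}{4}=v\left(\cH+\frac{q_4}{4}\right)\frac{\hat\sigma_\chi}{\hat\sigma}.
\end{equation}
On the brane $v$, $\cH$ and $q_4$ are positive. So by (B) the vacuum is stable whenever $\hat\sigma_\chi\ge0$.

Suppose now that $\Sigma_\chi>0$ on $(0,\chi_1)$ and $\Sigma_\chi(\chi_1)=0$, for some $\chi_1\in I$. By Eq. (\ref{sand}), $\hat\sigma\to\sigma_*\equiv\Sigma(\chi_1)$ as $\chi\to\chi_1$. If $\limsup_{\chi\to0}\hat\sigma<\sigma<\sigma_*$, the equation $\hat\sigma(\chi)=\sigma$ has a smallest root, and at that root $\hat\sigma_\chi\ge0$. We have shown:

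\medskip\noindent
\textbf{(C)} \emph{Assume (\ref{hyp}) and that such a point $\chi_1$ exists. For every $\sigma$ with $\limsup_{\chi\to0}\hat\sigma<\sigma<\sigma_*$ there is a regular $AdS_4$ vacuum, with a strictly monotonic scalar on each side of the brane, all of whose modes have $m^2\ge0$.}
\medskip

To apply (C) to our model we must find $\chi_1$ and show that the interval of tensions contains $\sigma=6$. By Eq. (\ref{Pd}), $d\Sigma/d\phi=-2p$, so $\chi_1$ is the first zero of $p$ along the flat flow.

\subsection{Solutions for $\xi<0$}\label{s:neg}

Take $\chi$ odd and increasing in $\phi$. Then (\ref{hyp}) holds for $0<\phi<\infty$, with $h=1$ and $\Delta=2+\sqrt{4-20\xi}$.

At the start of the flat flow $p/\phi\to\sqrt{4-20\xi}-(2-8\xi)$. This is negative, because
\begin{equation}\label{disc}
(2-8\xi)^2-(4-20\xi)=12b
\end{equation}
and $b>0$. As long as $p<0$, the inequality $\dot\phi>0$ gives $|p|<8|\xi|H\phi$, and Eq. (\ref{con}) gives $U<-6fH^2<0$. The flow reaches values of $\phi$ with $U>0$, so $p$ has a first zero, at $\phi=\phi_1$. Up to this point $\Sigma$ increases from $\Sigma(0)=6$, so $\sigma_*>6$.

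There is no other zero. Eliminating $H^2$ from Eq. (\ref{pd}) we get
\[
\dot p=\phi\,G(\phi)-p\left[(4-8\xi)H+b\phi p/D\right],\qquad G=4\lambda\phi^2+2bU/D .
\]
At every zero of $p$ we have $U\le0$, and in that range $dG/d\phi>0$. At the first zero $G\ge0$. Equality would give $\dot p=0$ and $\ddot p>0$, although $p<0$ just before. So $G>0$ at $\phi_1$ and at any later zero, whereas the next zero would require $\dot p\le0$.

For the other end of the family we linearize about the orbit $\alpha=0$. After a shift of $r$ it has $a=\cosh r$, $H=\tanh r$ and $K=H^2-1$. The function $\psi(r)=\partial_\alpha\phi|_{\alpha=0}$ is the positive increasing solution of $\ddot\psi+4H\dot\psi=-20\xi\psi$ that vanishes at $r=-\infty$. The quantity $u=\dot\psi/\psi+8\xi H$ obeys Eq. (\ref{ud}) without the term in $\lambda$, and is positive for $r\le0$. If $u\ge0$ for all $r$, then for $r>0$ we have $\dot u\le12\xi K-12bH^2\to-12b<0$, a contradiction. So $r_c=\inf\{r:u(r)<0\}$ is finite and positive, and
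\[
0<\sigma_c\equiv6\tanh r_c<6 .
\]

Take any $r_1$ with $u(r_1)<0$. At the corresponding point of the orbit $\alpha$,
\[
\chi=\alpha\psi(r_1)+O(\alpha^2),\qquad v-3\tau\cH=\alpha\psi(r_1)u(r_1)+O(\alpha^2)<0 .
\]
Every small $\chi>0$ is obtained in this way. By Eq. (\ref{ord}), $\alpha(\chi)>\alpha$, and hence $\hat\sigma(\chi)<6\cH(\chi,\alpha)/t=6\tanh r_1+O(\alpha)$. Therefore $\limsup_{\chi\to0}\hat\sigma\le\sigma_c$, and (C) applies for $\sigma_c<\sigma<\sigma_*$. This interval contains $\sigma=6$.

For $\sigma\le\sigma_c$ the brane of \cite{KR}, with $\phi=0$ and $6\tanh r=\sigma$, is itself stable. The scalar decouples from the metric there. Its lowest mode $\zeta>0$ obeys $\dot\zeta+8\xi H\zeta=0$ on the brane, and the Wronskian with $\psi$ gives $m^2\int a^2\psi\zeta\,dr=a^4\psi\zeta u|_{brane}\ge0$.

\subsection{Solutions for $\xi>\xi_c$}\label{s:pos}

Let $\lambda>6\xi^2$ and $\chi=\int_\phi^{\phi_*}\sqrt D\,d\phi/f$. Then (\ref{hyp}) holds on the interval $0<\phi<\phi_*$, and $\tau(0)>0$. Along the flat flow $\dot\phi<0$, and $\Sigma_\chi$ has the sign of $p$. Initially $p\to8\xi H\phi_*>0$.

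Suppose that $p>0$ on the whole interval. Then $0<p<8\xi H\phi$, so $H>0$. Since $\dot f>0$ and $\cH_F\le h$, we have $6fH<P\le6f^{4/3}h$, so $H<h$. It follows that $\dot\phi>-8\xi h\phi$, and the flow reaches $\phi=0$ only as $r\to\infty$. In this limit Eq. (\ref{con}) gives $\liminf H\ge1$. For $\xi\le1/4$ the bracket in Eq. (\ref{ud}) is at least $12bH^2$, because $u>0$. For $\xi>1/4$ it is at least $(20\xi-4)H^2$, by Eq. (\ref{disc}). In both cases $\limsup\dot u<0$, which is incompatible with $u>0$.

Hence $p$ has a first zero $\chi_1\in I$. Cutting the flat flow there gives a regular flat vacuum of tension $\sigma_*=\Sigma(\chi_1)>0$ with $\phi\not\equiv0$. By (A), $\sigma_*>6$. At the other end, Eq. (\ref{ord}) gives $\hat\sigma<2v(\chi,1)/(\tau t)\to0$ as $\chi\to0$. So (C) applies for all $0<\sigma<\sigma_*$.

Finally let $\lambda\le6\xi^2$ and $\sigma\le6$. A regular vacuum cannot have $\kappa=1$, by (A) if $\phi\not\equiv0$ and by Eq. (\ref{br}) if $\phi\equiv0$. It is therefore asymptotic to the only critical point with $f>0$, namely $\phi=0$. There $\cH^2=1$ and $\cV_{\chi\chi}=-20\xi$, which violates the Breitenlohner-Freedman bound when $\xi>1/5$.

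\subsection{The classes of vacua}\label{s:res}

We restore $k$ and collect the results of sections \ref{s:nogo}, \ref{s:neg} and \ref{s:pos}. Regularity and stability are as defined in section \ref{s:def}.

\medskip\noindent
\textbf{Theorem.} \emph{Let $\lambda>0$ and $\sigma=6k$. Every regular vacuum other than the RS2-solution has an $AdS_4$ brane. Moreover:}
\begin{enumerate}
\item \emph{For $\xi<0$ there is a stable regular vacuum. Its scalar is nonzero on the brane and decreases monotonically to zero in the bulk, as $e^{-(2+\sqrt{4-20\xi})k|z|}$.}
\item \emph{For $0\le\xi\le\xi_c$ the RS2-solution is the only regular vacuum.}
\item \emph{For $\xi>\xi_c$ and $\lambda>6k^2\xi^2$ there is a stable regular vacuum. Its scalar is nonzero on the brane and increases monotonically to $\phi_*$ in the bulk.}
\item \emph{For $\xi>1/5$ and $\lambda\le6k^2\xi^2$ there is no stable regular vacuum.}
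\end{enumerate}
\emph{In cases 1 and 3 all modes have $m^2\ge0$, and there is $\sigma_*>6k$ such that a stable regular $AdS_4$ vacuum exists for every $0<\sigma<\sigma_*$. Case 4 holds for every $0<\sigma\le6k$.}
\medskip

For $\xi<0$ the proof also lists all regular $AdS_4$ vacua with $\phi\not\equiv0$. Up to $\phi\to-\phi$ there is exactly one for each $\phi_0\in(0,\phi_1)$, with tension $\hat\sigma$, and none for $\phi_0\ge\phi_1$.

The vacuum of case 1 can be nearly flat and have a nearly massless graviton. Set $k=1$ again and let $L=a(0)$ be the radius of the brane. Eq. (\ref{br}) reads $6f/L^2=6b\phi_0^2/D-\lambda\phi_0^4$, with $f,D\ge1$, so
\begin{equation}
\phi_0^2<\frac{6b}{\lambda},\qquad \frac{1}{L^2}\le\frac{3b^2}{2\lambda}.
\end{equation}
Let $a_m$ be the value of $\ta$ at the zero of $\cH$ nearest to the brane. Eqs. (\ref{sys}) give $a_m^{-2}\ge-\cV(\phi_0)/6$, and this lower bound tends to $1$ as $b^2/\lambda\to0$. Between that zero and the brane $0<\cH<1$. In Eq. (\ref{ten}) take the trial function $\min\{1,\ln(\ta/a_m)\}$ there, and zero elsewhere. For $L>ea_m$ the lightest graviton then has
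\[
m^2\le\frac{e^4a_m^4}{2(L^2-e^2a_m^2)} .
\]
So for $b^2\ll\lambda$ its physical mass squared $m^2/L^2$ is $O(L^{-4})$, the scaling of locally localized gravity \cite{KR}.

Three questions are left open. We have not decided existence in the region $3/16<\xi\le1/5$, $\lambda\le6k^2\xi^2$. We have not shown that the stable vacuum at a given tension is unique. Our stability result is linear, and it does not say that a perturbed RS2-brane evolves to this vacuum.

\end{document}
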